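\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{The Least Action of Self Intersecting QCD Strings in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the infimum of the extrinsic curvature action $\nu$ in every
topological sector of oriented open world sheets with one multiply wound
end, and in every sector of closed world sheets that is forced to
self-intersect. For genus $g$, self-intersection number $I$ and a $(p,q)$
torus knot at infinity, the answer is $4|e|+4\big||e|-N\big|$, where
$e=q(p-1)-2I$ and $N=2g+p-1$. For closed surfaces, orientable or not, the
infimum of the Willmore energy is $\max\{8\pi,2\pi(\chi+|e|)\}$ in every
regular homotopy class in $\R^4$ that contains no embedding; here $e$ is the
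normal Euler number. We determine exactly which sectors contain an
instanton. We also exhibit a minimal projective plane with two planar ends,
which minimizes the action in the class of Boy's surface after inversion.
Finally we obtain the $\bar q q$ production times of the torus knots in
closed form and show that there is no cutoff at $q=111$.
\end{abstract}
\begin{center}
PACS: 11.25.Pm, 12.38.-t, 02.40.-k\\
Keywords: QCD strings, rigid strings, self-intersections, Willmore energy
\end{center}

\section{Introduction}

Both the large $N_c$ expansion \cite{tHooft} and the strongly coupled
lattice \cite{Wilson} suggest that QCD has an effective description by
surfaces. Polyakov \cite{Polyakov} added an extrinsic curvature term to the
area of these surfaces. In four dimensions their self-intersection number
can then play the part of the instanton number
\cite{Polyakov,Bal,MazurNair}, and the semiclassical weight of a sector is
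set by its least action. Wheater \cite{Wheater} found that complex curves
solve the model, and Robertson \cite{Robertson} singled out the torus knot
solutions $(z^p,z^q)$. Bacus and Rodgers \cite{BR} evaluated the curvature
integral $\nu$ on this family and obtained $4(p-q)$. They also reported from
numerical work that pair production ceases to grow at $q=111$.

Two lower bounds are known for general surfaces. The first is due to Wintgen
\cite{Wintgen}. Friedrich \cite{Friedrich} showed that it is saturated by
projections of holomorphic curves in twistor space. Pawe{\l}czyk
\cite{Paw} found these surfaces as instantons of the rigid string and
charted the sectors where topology allows them; see also \cite{KL}. The
second is the bound of Li and Yau \cite{LiYau} for surfaces with a double
point. The least action is therefore known wherever an instanton has been
constructed, as for spheres and for the Klein bottles of Breuning, Hirsch and
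M\"ader-Baumdicker \cite{BHM}. Lamm and Sch\"atzle \cite{LS} showed that tori
with a double point never attain the Li--Yau value, and approached that value
by perturbing a branched double cover of the sphere. In $\R^3$, Kusner
\cite{Kusner} gave estimates for each regular homotopy class. To our
knowledge the exact value for a general self-intersecting sector in $\R^4$
has not been found.

In this note we find that value, whether or not the sector contains a
solution. Section 2 states the results. In Sections 3 and 4 we show that two
layers of a world sheet can be reconnected at a double point at arbitrarily
small cost, and deduce the least action. In Section 5 we decide which sectors
contain instantons. Section 6 treats the sectors governed by the Li--Yau
bound. We end with the production times.

\section{Topological Sectors And Their Least Action}

A world sheet is a smooth immersion $X=(Z_1,Z_2)$ of a connected surface
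$\Sigma$ into $\R^4=\C^2$. It is \emph{closed} if $\Sigma$ is compact without
boundary, either oriented of genus $g$ or non-orientable with $h$ crosscaps.
It is \emph{open of winding $p\ge2$} if $\Sigma$ is a once punctured oriented
surface of genus $g$ and, after a rotation,
\begin{equation}\label{end}
X=(z^p,0)+O(|z|^{p-1})
\end{equation}
in a coordinate $z\to\infty$ at the puncture. The first and second
derivatives of the error are to be $O(|z|^{p-2})$ and $O(|z|^{p-3})$. The
torus knot solutions with $p>q$ have such an end.

Let $A$ be the extrinsic curvature, $H=\frac12{\rm tr}A$, $K$ the Gauss
curvature and $K^\perp$ the normal curvature, so that $K^\perp=-K$ on complex
curves. Integrating with the induced area, put
\[
W=\int|H|^2,\qquad N=-\frac1{2\pi}\int K,\qquad e=\frac1{2\pi}\int K^\perp .
\]
If $t^{\mu\nu}$ is the unit tangent bivector, the integral computed in
\cite{BR} is
\begin{equation}\label{nu}
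\nu=\frac1{2\pi}\int\nabla^at^{\mu\nu}\nabla_at_{\mu\nu}
=\frac1\pi\int|A|^2=4N+\frac4\pi W .
\end{equation}
Thus $\pi\nu/\alpha_0$ is the curvature term of Polyakov's action. We omit
the area term, which can be scaled away for closed sheets and is infinite for
open ones.

By Gauss--Bonnet, $N=-\chi$ for closed sheets and $N=2g+p-1$ for open ones.
A \emph{sector} is given by $\Sigma$, $e$ and, for open sheets, $p$. For
closed sheets $e$ is an even integer which labels the regular homotopy class.
In the oriented case $e=-2I$, where $I$ counts double points with sign
\cite{Hirsch}. A closed sector contains an embedding exactly when $e=0$
(oriented) or $e\in\{-2h,-2h+4,\dots,2h\}$ (non-orientable) \cite{Massey}. We
call the other closed sectors \emph{self-intersecting}.

The Gauss map of an oriented sheet has two components with values in $S^2$.
In a conformal coordinate one of them, $\gamma$, is defined by
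\begin{equation}\label{gamma}
\bar\partial Z_1+\gamma\,\bar\partial\bar Z_2=0,\qquad
\bar\partial Z_2-\gamma\,\bar\partial\bar Z_1=0 .
\end{equation}
The other comes from the mirror image $Z_2\to\bar Z_2$, which reverses $e$.
Their degrees are $(\pm e-N)/2$, so $e\equiv N$ mod $2$. Both are
antiholomorphic when $H=0$, and $\gamma$ is holomorphic exactly when
$|H|^2=K+K^\perp$ \cite{HO,Friedrich}.

Wintgen's inequality $|H|^2\ge K+|K^\perp|$ and the theorem of Li and Yau give
\begin{equation}\label{lower}
W\ge2\pi(|e|-N),\qquad\qquad
W\ge8\pi\ \text{ for a closed sheet with a double point.}
\end{equation}
An \emph{instanton} is a sheet saturating the first bound. The self-dual
solutions of \cite{Polyakov,Wheater} are the instantons with $|e|=N$.

\begin{theorem}\label{T1}
(a) In every open sector, that is, for all $p\ge2$, $g\ge0$ and $e\equiv N$
mod $2$,
\[
\inf W=\max\{0,\,2\pi(|e|-N)\},\qquad\text{equivalently}\qquad
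\inf\nu=4|e|+4\big||e|-N\big| .
\]
The infimum is the same if $X$ must agree near the puncture with a prescribed
end of the form (\ref{end}). For the end $(z^p,z^q)$, with $q<p$ coprime,
$e=q(p-1)-2I$.

(b) In every closed sector,
\[
\inf W\le\max\{8\pi,\,2\pi(\chi+|e|)\}.
\]
Equality holds if the sector is self-intersecting, and also if $\chi+|e|\ge4$.
\end{theorem}

\begin{theorem}\label{T2}
For an oriented sector put $j=(|e|-N)/2$, and set $p=0$ if it is closed.

(a) If $j\ge1$, the sector contains an instanton if and only if
$g\le\frac12(j-1)(2p+j-2)$.

(b) An open sector with $j=0$ contains an instanton if and only if
$g\le\frac12(p-1)(p-2)$.

(c) A non-orientable closed sector with $D=\chi+|e|\ge3$ contains an
instanton if and only if $h-1\le\frac14(D-2)^2$.
\end{theorem}

In Theorem \ref{T2} only the winding of the end is prescribed, and not its
knot. The self-intersecting closed sectors with $\chi+|e|\le3$ have infimum
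$8\pi$ and contain no instanton. For them we prove the following.

\begin{theorem}\label{T3}
(a) In an oriented closed sector with $1\le|I|\le g$, the infimum $8\pi$ is
not attained if $|I|\ge2$ or if $g\le2$.

(b) For the projective plane with $e=0$, the infimum $8\pi$ is attained.
\end{theorem}

We draw attention to several features.
\begin{itemize}
\item Polyakov's bound $\nu\ge4|e|$ is sharp in an open sector only when
$|e|=N$.
\item The value $4(p-q)$ of \cite{BR} belongs to a surface which is branched
for $q\ge2$, as noted in \cite{Paw}. Immersed discs with the same end have
$\nu\ge4(p-1)$. For the trefoil $(3,2)$ the infima at $(g,I)=(0,1)$, $(1,0)$
and $(0,0)$ are $8$, $16$ and $24$.
\item For closed oriented sheets with $I\ne0$ we have
$\inf W=4\pi\max\{2,|I|+1-g\}$. When $|I|\ge2$, a minimizer exists if and
only if $|I|\ge g+\frac12\big(1+\sqrt{1+8g}\,\big)$.
\item We do not evaluate the infimum in closed sectors that contain
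embeddings and have $\chi+|e|\le3$. These include the classical Willmore
problem; see \cite{BK} for recent work. We also leave attainment undecided in
three cases: open sectors with $|e|<N$; closed oriented sectors with $|I|=1$,
$g\ge3$; and non-orientable sectors with $h\ge2$, $\chi+|e|\le3$.
\end{itemize}

\section{Flux Exchange Processes}

The strings pictured in \cite{BR} exchange flux lines when they touch. We now
show that such an exchange can be introduced at any double point, with either
handedness, at almost no cost. The smoothing of branch points follows the
idea used for tori in \cite{LS}.

\begin{lemma}\label{tube}
Let $X$ be a possibly disconnected world sheet with $X(x)=X(y)$ for some
$x\ne y$. Let $c\in\{-2,0,2\}$ and $\epsilon>0$. Small discs around $x$ and
$y$ can be replaced by
\begin{enumerate}
\item[(i)] a tube, attached with either relative orientation
($\Delta N=2$), or
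\item[(ii)] a tube carrying one crosscap ($\Delta N=3$),
\end{enumerate}
so that the result is an immersion with $\Delta e=c$ and
$|\Delta W|<\epsilon$ which still has a double point.
\end{lemma}

\begin{proof}
A map within $\eta\ll1$ of $(z^m,0)$ in $C^2$ on $1\le|z|\le2$ is an
immersion with $\int|A|^2=O(\eta^2)$. This estimate is invariant under
scaling and rotation. It also bounds the contribution of the annulus to $W$,
$N$ and $e$. Since $N$ and $e$ are integers for the finished sheet, small
errors in them may be ignored.

\emph{Step 1: resolving a branch point.} An end
$(z^m,0)+O(|z|^{m-1})$ can be interpolated with $(z^m,0)$ across
$R\le|z|\le2R$ at cost $O(R^{-2})$. Hence a flat branch point $(z^2,0)$ can be
replaced, at arbitrarily small cost in $W$, by a scaled down copy of any
minimal surface whose only end is of this form with $m=2$. We use the
parabola and Oliveira's M\"obius band \cite{Oliveira},
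\[
(z^2,z)\qquad\text{and}\qquad
\big(z^2+\bar z^{-2},\,2z-2\bar z^{-1}\big),\quad z\sim-1/\bar z .
\]
Both are harmonic and conformal. The parabola has $N=e=1$. On the double
cover of the band the Gauss map has components $\bar z^{-3}$ and
$\bar z^{-1}$, so the band itself has $N=2$ and $e=-1$. The mirror images
have the same leading term $(z^2,0)$ and the opposite $e$.

\emph{Step 2: aligning the layers.} Put the double point at the origin. Each
layer is a graph $(w,O(|w|^2))$ over its tangent plane, so it can be made
flat on $|w|\le r$ at cost $O(r^2)$. Let $\mathcal R(s)$ be a smooth path in
$SO(4)$, equal to the identity for $s\le0$ and constant for $s\ge1$. Replace
the flat disc by
\[
w\mapsto\mathcal R\big(T^{-1}\log(r/|w|)\big)(w,0).
\]
This is curved on $O(T)$ dyadic annuli, on each of which $\eta=O(1/T)$. The
total cost is $O(1/T)$. Since $SO(4)$ is transitive on oriented planes, we can
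make both layers cover the same flat disc $\{(w,0):|w|\le\rho\}$, with either
relative orientation.

\emph{Step 3: reconnecting.} Replace the two discs by the double cover of
$|w|\le\rho$ branched at $w=\pm\rho/2$. This is a flat tube, and it agrees
with the two discs near its boundary. Resolve its two branch points by
Step 1. Two parabolas give (i), while a parabola and a band give (ii). Each
contributes $\pm1$ to $e$, with a sign that we choose. Away from the branch
points the two layers still coincide.
\end{proof}

\section{The Action At Fixed Self-Intersection Number}

We now prove Theorem \ref{T1}. The lower bounds are $W\ge0$ and
(\ref{lower}), so it remains to build sheets that approach them. Besides
adding tubes, we can \emph{add a sphere}: pass a round sphere through a point
of the sheet and join it by a tube. This raises $W$ by $4\pi$ up to an
arbitrarily small error, leaves $N$ unchanged, and changes $e$ by any of
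$-2,0,2$.

\emph{Open sheets.} Take the prescribed end and interpolate it, as in Step 1,
to $(z^p,0)$ inside a large circle. Near the origin replace $z^p$ by
$z^p-\lambda z$, with $\lambda$ small and the new term cut off on
$1\le|z|\le2$. The map is still flat there and has $p-1$ simple branch points.
Resolving them by parabolas gives an immersed disc with $N=p-1$, arbitrarily
small $W$, and any $e\equiv N$ with $|e|\le p-1$. It has double points because
$p\ge2$. Add $g$ orientation preserving tubes and $j$ spheres. We reach every
$e\equiv N$ with
\[
|e|\le p-1+2g+2j=N+2j,
\]
and $W$ is arbitrarily close to $4\pi j$. The choice
$j=\max\{0,(|e|-N)/2\}$ gives the stated infimum.

To express $e$ through $I$, intersect the sheet with its translate by
$(0,\epsilon)$. Each double point contributes twice, and the zeros of the
normal part of the vector $(0,1)$ contribute $e$. The total $e+2I$ is the
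linking number of the two boundary curves on a large sphere, so it depends
only on the end. (It is the writhe at infinity of \cite{SV}.) We may therefore
compute it on $(z^p,z^q)$. There the intersections are the solutions of
$(\zeta^q-1)z^q=\epsilon$ with $\zeta^p=1$, $\zeta\ne1$. They are all
positive and there are $q(p-1)$ of them. This proves (a).

\emph{Closed sheets.} Put $D=\chi+|e|$, which has the parity of $\chi$. There
are three cases.
\begin{itemize}
\item $\chi$ even. Join $d=\max\{2,D/2\}$ spheres and add $1-\chi/2$ further
tubes, one of them orientation reversing if $\Sigma$ is non-orientable. There
are $d-\chi/2$ tubes in all. So every even $e$ with $|e|\le2d-\chi$ occurs,
with $W$ near $4\pi d$.
\item $h$ odd and $D\le3$. Join two spheres by a tube with a crosscap and add
$(h-1)/2$ tubes. Every even $e$ with $|e|\le h+1=3-\chi$ occurs, with $W$ near
$8\pi$.
\item $h$ odd and $D\ge5$. Start from the Veronese projective plane, which has
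$|e|=2$ and $W=6\pi$ \cite{LiYau,BHM}. Add $(D-3)/2\ge1$ spheres and then
$(h-1)/2$ tubes, each time raising $|e|$ by $2$. This gives
$|e|=D+h-2=D-\chi$, with $W$ near $2\pi D$.
\end{itemize}
Together with mirror images these cover every closed sector, which proves
(b). \qed

\section{Sectors That Support Instantons}

We turn to Theorem \ref{T2}. By reflection we may take $e\ge0$. We use the
twistor correspondence \cite{Friedrich,Paw} in the following form. The
relations
\begin{equation}\label{inc}
F=Z_1+\gamma\bar Z_2,\quad G=Z_2-\gamma\bar Z_1,\qquad\text{that is,}\qquad
X=\frac{(F-\gamma\bar G,\;G+\gamma\bar F)}{1+|\gamma|^2},
\end{equation}
define a fibration $[1:\gamma:F:G]\mapsto X$ of $\C P^3$ over
$\R^4\cup\{\infty\}$. Its fibres are the lines invariant under the free
involution $J[u:v:F:G]=[-\bar v:\bar u:\bar G:-\bar F]$, and the fibre over
$\infty$ is $u=v=0$. On an oriented instanton $\gamma$ is holomorphic of
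degree $j$, so by (\ref{gamma}) the lift $[1:\gamma:F:G]$ is a holomorphic
immersion. Conversely, an immersed holomorphic curve that is nowhere tangent
to a fibre projects to an immersion with Gauss map $\gamma$, hence to an
instanton. For closed oriented sheets, the argument below just combines this
correspondence with the classical theory of plane curves.

\subsection*{The bounds on the genus}

For an open sheet, (\ref{end}) shows that the Beltrami coefficient of the
induced metric is Lipschitz in $1/z$ and vanishes at the puncture. So the
puncture has a conformal coordinate comparable to $1/z$. There $\gamma\to0$,
$F$ has a pole of order $p$, and $G$ grows more slowly.

Let $j\ge1$ and let $Y$ be a generic linear combination of $F$ and $G$. The
map $[1:\gamma:Y]$ from the compact surface to the plane has degree $p+j$. It
is an immersion off the puncture, because $\gamma$ has finitely many critical
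points and the lift is immersed at each of them. Only the puncture maps to
$O=[0:0:1]$. Suppose the map covers the normalization of its image $k$ times.
This covering is unramified except at the puncture. The image has degree
$p'+j'$ and multiplicity $p'$ at $O$, where $p'=p/k$ and $j'=j/k\ge1$. Its
geometric genus therefore satisfies
\[
g'\le\tbinom{p'+j'-1}{2}-\tbinom{p'}{2},\qquad\text{or}\qquad
2g'-2\le j'(2p'+j'-3)-2p' .
\]
The Riemann--Hurwitz formula and $j-j'\ge k-1$ now give
\[
2g-2\le j(2p'+j'-3)-2p+k-1\le j(2p+j-3)-2p ,
\]
which is the bound in (a).

If $j=0$ then $\gamma\equiv0$, and we use the map $[1:F:G]$ of degree $p$. The
same reasoning gives $2g-2\le p(p'-3)+k-1\le p(p-3)$, the bound in (b).

In case (c), the orientation cover has genus $h-1$ and lifts to a
$J$-invariant immersed curve of degree $D$. If this curve lay in a plane
$\Pi$, it would lie in the fibre $\Pi\cap J\Pi$ and $X$ would be constant. So
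it is an unramified $k$-fold cover of the normalization of a non-planar curve
of degree $D'=D/k$. Castelnuovo's theorem bounds the geometric genus of such a
curve by $(D'-2)^2/4$ \cite{ACGH}. Hence
$h-2\le D(D'-4)/4\le D(D-4)/4$, the bound in (c).

\subsection*{Construction of the instantons}

We open nodes independently, by the method of Severi and Brusotti. Suppose
the curve $f_0=0$ has nodes $P_i$, and the allowed perturbations $\delta f$
take arbitrary values at these points. A nearby $f$ has one critical point
near $P_i$, and its critical value $c_i$ has differential
$\delta f\mapsto\delta f(P_i)$. So the $c_i$ can be given arbitrary small
values. Near $P_i$ the curve is $\xi\eta+c_i=0$ in suitable coordinates: the
node survives if $c_i=0$ and opens into a neck otherwise. If $f_0$ has $r$
rational components and we open $s$ nodes which connect them, the
normalization is connected and has genus $s-r+1$.

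\medskip\noindent\emph{Case (a).} In the plane with coordinates $[u:v:Y]$ take
\[
f_0=(Yv^p-u^{p+1})\,L_1\cdots L_{j-1},
\]
where the $L_l$ are generic lines. Allow all perturbations of degree $p+j$
that have degree at most $j-1$ in $Y$. The line $L_l$ meets the preceding
factors in $p+l$ nodes, and these have distinct values of $u:v$. Let $\varphi$
be a binary form of degree $p+l+1$. Then $\varphi(u,v)L_{l+1}\cdots L_{j-1}$
takes arbitrary values at these nodes and vanishes at the nodes on later
lines. The interpolation problem is triangular, so all nodes open
independently. The genus can thus be any integer from $0$ to
\[
\sum_{l=1}^{j-1}(p+l)-(j-1)=\tfrac12(j-1)(2p+j-2).
\]

For $p=0$ the curve misses $O$. For $p\ge2$, the perturbation preserves the
tangent cone $v^p$ at $O$ and keeps the coefficient of $Y^{j-1}u^{p+1}$
nonzero. So the curve is smooth near $O$ after one blow-up, with a single
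branch. On that branch $\gamma=v/u$ has a simple zero and $Y/u$ has a pole of
order $p$. In both cases $\gamma$ has degree $j$.

Embed the plane in $\C P^3$ by $F=Y$, $G=0$. It contains just one fibre,
$Y=0$. Adding a generic linear form in $u,v$ to $Y$ makes the curve transverse
to that line. With $u=1$, formula (\ref{inc}) gives the instanton
\[
X=\frac{(Y,\ \gamma\bar Y)}{1+|\gamma|^2}.
\]
For $p\ge2$ it satisfies (\ref{end}) in the coordinate defined by $Y=z^p$.

\medskip\noindent\emph{Case (b).} For coprime $q<p$, deform the torus knot
solution into the Chebyshev curve $(F,G)=(T_p(z),T_q(z))$. This
parametrization is birational onto $f_0=T_q(F)-T_p(G)=0$. The critical points
$(\cos\frac{a\pi}q,\cos\frac{b\pi}p)$ of $f_0$, with $0<a<q$ and $0<b<p$, are
nondegenerate. They lie on the curve when $a\equiv b$ mod $2$. So there are
$\delta=(p-1)(q-1)/2$ nodes.

Prescribe a value at each node, and interpolate it at both preimages by a
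polynomial in $z$ of degree less than $2\delta$. This polynomial is a regular
function on the nodal curve, hence a combination of monomials $F^aG^b$ with
$a<q$. Their degrees $pa+qb$ in $z$ are distinct, so all that occur have
$pa+qb<2\delta<pq$. Perturbations of weight less than $pq$ therefore open the
nodes independently. They leave a single smooth end $F=z^p$,
$G={\rm const}\cdot z^q+\cdots$. We obtain complex curves of every genus
$g\le\delta$, and $q=p-1$ proves (b).

\medskip\noindent\emph{Case (c).} On the quadric $[1:\gamma:ix:ix\gamma]$ the
involution is $J(x,\gamma)=(\bar x,-1/\bar\gamma)$. A fibre tangent to the
quadric is also tangent at the conjugate point, so it lies in the quadric. It
is then one of the lines $x\in\R\cup\{\infty\}$. We need a $J$-invariant curve
transverse to these lines.

Write $D=a+b$, with $b$ even and $|a-b|$ as small as possible. Then
$(a-1)(b-1)$ is the largest integer that is at most $(D-2)^2/4$ and has the
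parity of $D-1$. Since $h\equiv D$ mod $2$, it is at least $h-1$. Because $b$
is even,
\[
f\mapsto\gamma^b\,\overline{f(\bar x,-1/\bar\gamma)}
\]
is an antilinear involution on polynomials of bidegree $(a,b)$. Call its fixed
points real. Let $f_0$ be a real multiple of
$\prod_{i=1}^a(x-x_i)\prod_{l=1}^b(\gamma-\gamma_l)$. Here the $\gamma_l$ come
in antipodal pairs, and the $x_i$ come in non-real conjugate pairs, apart from
one real $x_1$ when $a$ is odd. By Lagrange interpolation, real perturbations
open the $J$-pairs of nodes independently.

If $a$ is odd, open all the nodes on $x=x_1$. If $a$ is even, open the four
nodes where one pair of $x$-lines meets one pair of $\gamma$-lines. Attach each
remaining pair of lines by opening one pair of nodes. The genus is now $0$ or
$1$ respectively. Each further pair raises it by $2$, up to $(a-1)(b-1)$, so we
can reach $h-1$.

Transversality means that $f(x,\cdot)$ has simple roots for every
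$x\in\R\cup\{\infty\}$. For $f$ close to $f_0$ this can fail only near $x_1$.
Let $V$ be the manifold of real $f$ which keep the unopened nodes. Its tangent
space at $f_0$ contains $\varphi(\gamma)\prod_{i\ne1}(x-x_i)$ for every real
$\varphi$ of degree at most $b$. Hence $(f,x)\mapsto f(x,\cdot)$ is a
submersion from $V\times\R$, near $(f_0,x_1)$, to the $(b+1)$-dimensional space
of real forms. A multiple root is accompanied by its antipode, so the forms
that have one, together with the zero form, make up a set of codimension at
least two. By Sard's theorem, the path $x\mapsto f(x,\cdot)$ avoids this set
for almost every $f\in V$.

The normalization of such a curve, divided by $J$, is a surface with $h$
crosscaps immersed in $S^4$. Move it off $\infty$ by an orientation preserving
M\"obius map. Its Gauss map on the double cover is then holomorphic of degree
$a+b=D$, so it is an instanton with $\chi+e=D$. \qed

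\section{World Sheets With A Single Double Point}

Here we prove Theorem \ref{T3}. Let a closed sheet $X$ pass $m$ times through
the origin, and let $\hat X=X/|X|^2$. Conformal invariance of $|H|^2-K$ times
the area element, together with Gauss--Bonnet, gives \cite{Kusner}
\begin{equation}\label{inv}
W(X)=W(\hat X)+4\pi m .
\end{equation}
Inversion also preserves $|e|$.

\emph{Oriented sheets.} Suppose $W(X)=8\pi$ and $I\ne0$, and put a double point
at the origin. By (\ref{inv}), $m=2$ and $\hat X$ is minimal. At each end
$\hat X=a/w+\bar a/\bar w+O(1)$ in a conformal coordinate $w$, with $a\in\C^4$.
The density at infinity is $2$. By the monotonicity formula, a double point of
$\hat X$ would force it to be a union of planes. This is impossible, since it
has $N=2g+2$. So $\hat X$ is injective.

If the two tangent planes of $X$ at the origin were not transverse, some linear
coordinate of $\hat X$ would be bounded and harmonic, hence constant. Then
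$K^\perp\equiv0$ and $I=0$. Thus $X$ has exactly one double point, it is
transverse, and $|I|=1$.

The case $g=1$ is due to \cite{LS}. Lee \cite{Lee} treated $g=2$ under an extra
hypothesis on the ends, and we use his degree count and involution argument.
Since $\hat X$ has $N=2g+2$ and $|e|=2$, one component of its Gauss map is a
$g$-sheeted branched cover of $S^2$. This excludes $g=1$. Because
$\partial\hat X=(-a/w^2+O(1))\,dw$, this cover is ramified at both ends. For
$g=2$ its deck involution $\iota$ therefore fixes both ends and four other
points. The map $\hat X+\hat X\circ\iota$ is bounded and harmonic, hence
constant. The four points then have the same image, contradicting injectivity.
This proves (a).

\emph{The projective plane.} Consider
\begin{equation}\label{rp2}
Z_1=\frac{\bar z}{1+\bar z^4}-\frac{z^3}{1+z^4},\qquad
Z_2=\frac{1+\sqrt3\,z^2}{2(1+z^4)}-\frac{1-\sqrt3\,\bar z^2}{2(1+\bar z^4)} .
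\end{equation}
We claim that this is a complete minimal projective plane with two embedded
planar ends. Proposition A.1 in the arXiv version of \cite{HKM} asserts that no
such surface exists, so we give the verification in full.

Both functions are harmonic. Under $z\to-1/\bar z$ the two terms of $Z_1$ are
interchanged, while $Z_2$ becomes
\[
\frac{\bar z^4+\sqrt3\,\bar z^2}{2(1+\bar z^4)}
-\frac{z^4-\sqrt3\,z^2}{2(1+z^4)}=Z_2 .
\]
So the map descends to the projective plane. Its derivatives are given by
\[
(1+z^4)^2\,\partial_z(Z_1,\bar Z_1,Z_2,\bar Z_2)=
\big(z^6-3z^2,\ 1-3z^4,\ \sqrt3(z-z^5)-2z^3,\ \sqrt3(z-z^5)+2z^3\big).
\]
It is conformal because
\[
(z^6-3z^2)(1-3z^4)+3(z-z^5)^2-4z^6=0 .
\]
It is an immersion because the first two entries have no common zero and
$z=\infty$ is identified with $z=0$. The four poles $z^4=-1$ are simple and
there are no logarithms. They form two antipodal pairs, which are two embedded
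planar ends.

Invert about a point off the surface, taken as the origin. At an end the surface
is $a/w+\bar a/\bar w+\psi(w)$, with $a\cdot a=0$ and $\psi$ smooth. Its squared
norm times $|w|^2$ is smooth and positive at $w=0$, so the inverted surface
extends to a smooth immersion there. By (\ref{inv}) this closed sheet has
$W=8\pi$. Finally, $z\to iz$ sends $(Z_1,Z_2)$ to $(-iZ_1,-\bar Z_2)$. This
reverses the orientation of $\R^4$, so $e=0$. This proves (b). \qed

\medskip
This sector contains Boy's surface. Its least energy is $12\pi$ in $\R^3$
\cite{Kusner} and, as we have just seen, $8\pi$ in $\R^4$.

\section{$\bar q q$ Production}

In \cite{BR} the torus knot solution, with $z=\tau+i\sigma$, is restricted to
$|\sigma|\le1$. A pair of string endpoints appears or disappears where the time
coordinate has an extremum along an edge. Take $t={\rm Im}\,(\sigma+i\tau)^q$,
which is $\pm{\rm Im}\,z^q$ for even $q$ and $\pm{\rm Re}\,z^q$ for odd $q$. By
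symmetry it is enough to consider $\sigma=1$.

Put $\tau=\tan\beta$. Then $dt/d\tau=q\cos((q-1)\beta)\sec^{q-1}\beta$. Its zeros
are simple, and they and the corresponding times are
\[
\beta_k=\frac{(k+\frac12)\pi}{q-1}\in\Big(-\frac\pi2,\frac\pi2\Big),
\qquad t_k=(-1)^k\sec^{q-1}\beta_k .
\]
These account for all the critical points of the polynomial $t(\tau)$, and the
$t_k$ alternate in sign. So for $q\ge3$ all roots $\tau$ are real precisely when
$|t|$ is at most
\begin{equation}\label{treal}
t_{real}=\sec^{q-1}\frac{\pi}{2(q-1)} .
\end{equation}
This agrees with the values listed in \cite{BR} for $q=3,4,5,6,10,100$. However,
it exceeds $1$ for every $q$, so the value $0.608$ reported at $q=111$ is
incorrect, and no root is complex at $t=0$. For fixed $T>1$, the number of events
on one edge with $|t|\le T$ is
\[
\frac2\pi(q-1)\arccos\big(T^{-1/(q-1)}\big)+O(1)\ \sim\ \frac2\pi\sqrt{2q\ln T}
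\qquad(q\to\infty).
\]
Production in a fixed time interval is thus unbounded on the torus knot family,
and the estimate of the string tension based on a largest $q$ does not follow.

\end{document}
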